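\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condF}{Condition $\mathcal F(\rho)$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\DPP}{DPP}
\DeclareMathOperator{\dist}{dist}

\title{Minimal fluctuations of determinantal point processes\\ and optimality of the Ginibre process}
\author{Claude}
\date{Autonomous unpublished manuscript}

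\begin{document}
\maketitle

\begin{abstract}
Repulsion between the points of a determinantal point process (DPP) reduces the fluctuations of its linear statistics. We determine how far this reduction can go in the plane. We consider DPPs with arbitrary Hermitian kernels and a prescribed intensity profile, without any assumption of invariance or analyticity. At high intensity, the variance of a smooth linear statistic is bounded below by a Dirichlet form whose matrix has determinant at least $(4\pi)^{-2}$, the value for the Ginibre process. Wherever equality holds, the microscopic limit is the Ginibre process, up to an area-preserving linear map. In particular, Ginibre fluctuations at the macroscopic scale force Ginibre local statistics. It follows that the Ginibre process is the most repulsive DPP of given constant intensity at large scales, and the only optimal one among stationary or periodic DPPs. It also follows that the spherical ensemble asymptotically minimizes every Gaussian pair energy among DPPs of uniform intensity on the sphere. In other dimensions we obtain a lower bound that is attained on the line and is asymptotically sharp as the dimension grows.
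\end{abstract}

\section{Introduction}\label{sec:intro}

Determinantal point processes (DPPs), which go back to Macchi \cite{Macchi}, are the standard tractable models for random points that avoid each other; see \cite{HKPV,Soshnikov}. They describe regular patterns in spatial statistics \cite{LMR} and provide well-distributed points on spheres \cite{AZ,BMO}. Used as quadrature nodes, they give Monte Carlo methods that converge faster than independent sampling \cite{BH,Kordyukov,LB}. For all these purposes, one wants to know how repulsive a DPP can be and which DPP does best.

Biscio and Lavancier \cite{BL} studied this question for real kernels of the form $C(x-y)$. They compared pair correlation functions $g$ through a global criterion, $\int(1-g)$, and a local one, $\Delta g(0)$. Both are optimized by the kernel $C_B$ whose Fourier transform is the indicator function of a ball. The same kernel minimizes the renormalized energy of Borodin and Serfaty \cite{BS} in this class. However, the class leaves out many DPPs. It does not contain the Ginibre process, whose law is stationary although its kernel is not translation invariant. Nor does it contain jittered sampling, where one point is drawn uniformly in each cell of a tiling. In this paper we allow all Hermitian kernels and prescribe only the intensity.

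Let $X$ be a DPP in the plane with Hermitian kernel $K$ and constant intensity $\rho$. Its pair correlation function is $g(x,y)=1-|K(x,y)|^2/\rho^2$. One always has $\int(1-g(x,y))\,dy\le1/\rho$, with equality for almost every $x$ exactly when $K$ is a projection. Thus all projection kernels are tied for the global criterion, as noted by M{\o}ller and O'Reilly \cite{MO}. We separate them by the next moment of $1-g$.

\begin{definition}\label{def:spread}
Let $X$ be a DPP on $\R^2$ with a Hermitian projection kernel and constant intensity $\rho>0$. Its spread is
\[
\Omega(X)=\liminf_{r\to\infty}\frac{\rho^2}{\pi r^2}\int_{|x|<r}\int_{\R^2}|x-y|^2\bigl(1-g(x,y)\bigr)\,dy\,dx .
\]
If $Y$ is another such process, we call $X$ more repulsive at large scales than $Y$ when $\Omega(X)\le\Omega(Y)$.
\end{definition}

The spread is invariant under dilations, and it has three interpretations. First, if $g$ depends only on $|x-y|$, the variance of $\sum_{x\in X}f(x/r)$ tends to $\frac14\Omega(X)\int|\nabla f|^2$ for smooth compactly supported $f$. So $\Omega$ is the constant that governs the Monte Carlo error. Second, conditioning $X$ to have a point at $x$ amounts to removing one point \cite{MO}, and $\Omega(X)/\rho$ is the mean squared distance from $x$ to the removed point. Third, for periodic kernels, $\Omega$ is a multiple of the gauge-invariant spread of Marzari and Vanderbilt \cite{MV}, also known as the integrated quantum metric or quantum weight.

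The spread of $\DPP(C_B)$ is infinite. Jittered sampling has spread $1/3$ with square cells and $5/(9\sqrt3)\approx0.3208$ with regular hexagons. The Ginibre process has spread $1/\pi\approx0.3183$. We prove that no DPP goes below $1/\pi$, and that the Ginibre process is the only stationary or periodic DPP that reaches this value.

This follows from two theorems on arbitrary sequences of DPPs of increasing intensity. Theorem~\ref{thm:lower} says that their fluctuations are at least those of the Gaussian free field associated with the Ginibre process \cite{RV}, for some measurable conformal structure. Theorem~\ref{thm:rigid} says that wherever this bound is attained, all microscopic correlation functions converge to those of the Ginibre process in that structure. No such lower bound holds for general point processes, as a randomly shifted lattice shows.

The earlier lower bounds of this type that we know rest on a commutation relation or on topology. The quantum weight of a periodic projection is bounded below by the modulus of its Chern number \cite{OF,OM}. This gives $\Omega\ge1/\pi$ for band projections with nonzero Chern number, but gives nothing when that number vanishes, as it does for real kernels. The least unsharpness principle of Ioos, Kazhdan and Polterovich \cite{IKP} gives the counterpart of Theorem~\ref{thm:lower} for Berezin--Toeplitz quantizations, where commutators are assumed to reproduce the Poisson bracket. A theorem of Nicola \cite{Nicola} on ambiguity functions implies that the Ginibre process is optimal among Weyl--Heisenberg ensembles. Our proof uses none of these structures. It relies on counting dimensions, through a sharp inequality for an arbitrary pair of Hermitian matrices.

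Section~\ref{sec:dpp} introduces the setting and the matrix that measures fluctuations. The planar results are stated in Section~\ref{sec:plane}, and other dimensions are treated in Section~\ref{sec:other}. All proofs are in Section~\ref{sec:proofs}.

\section{DPPs with Hermitian kernels}\label{sec:dpp}

We refer to \cite{HKPV,Soshnikov} for the facts recalled here. Inner products are linear in the second variable, and $uu^*$ denotes the operator $v\mapsto\ip uv u$.

Let $U\subset\R^d$ be open, and let $K$ be a locally trace class operator on $L^2(U)$ with $0\le K\le1$. There is a measurable family of vectors $\psi_x\in L^2(U)$ such that $(K^{1/2}v)(x)=\ip{\psi_x}{v}$. We always use the version $K(x,y)=\ip{\psi_x}{\psi_y}$ of the kernel.

\begin{definition}
A point process $X$ on $U$ is a DPP with kernel $K$ if its joint intensities are $\rho^{(k)}(x_1,\dots,x_k)=\det[K(x_i,x_j)]_{i,j\le k}$ for all $k\ge1$.
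\end{definition}

This process exists and its law is unique. Conversely, $0\le K\le1$ is necessary for a locally trace class Hermitian kernel to define a DPP. All DPPs in this paper are of this type.

For a bounded function $f$, put
\[
T(f)=K^{1/2}fK^{1/2}=\int_U f(x)\,\psi_x\psi_x^*\,dx ,
\]
and let $\kappa(x)=\ip{\psi_x}{(1-K)\psi_x}=K(x,x)-\int|K(x,y)|^2dy\ge0$. If $f$ is real and $\int|f(x)|K(x,x)\,dx<\infty$, the linear statistic $X(f)=\sum_{x\in X}f(x)$ satisfies
\begin{equation}\label{eq:var}
\Var X(f)=\tr T(f^2)-\tr T(f)^2=\frac12\iint\bigl(f(x)-f(y)\bigr)^2|K(x,y)|^2\,dx\,dy+\int f^2\kappa .
\end{equation}

The Ginibre process $\Gin(\rho)$ is the DPP on $\C=\R^2$ with kernel
\[
K(z,w)=\rho\exp\Bigl(\pi\rho\bigl(z\bar w-\tfrac12|z|^2-\tfrac12|w|^2\bigr)\Bigr).
\]
Jittered sampling on a tiling $(D_i)$ is the DPP with kernel $\sum_i\ind_{D_i}(x)\ind_{D_i}(y)/|D_i|$.

We consider DPPs $X_n$ on $U$, with kernels $K_n$ and intensities $\rho_n(x)=K_n(x,x)$. The index $n$ runs through a sequence of positive reals tending to infinity, and $\eps=n^{-1/d}$ is the order of the distance between neighboring points.

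\begin{condF}
The function $\rho$ is continuous and positive on $U$, and $\rho_n/n\to\rho$ in $L^1_{\rm loc}(U)$. Moreover, $\Var X_n(f)=O(n\eps^2)$ for every $f\in C_c^\infty(U)$.
\end{condF}

The second requirement only discards sequences whose fluctuations are of larger order than those of jittered sampling. In the plane $n\eps^2=1$, so it says that the variances stay bounded. In the first requirement, weak convergence would not be enough. Indeed, drawing one point in each of a family of tiny balls centered on a lattice gives a DPP with arbitrarily small fluctuations.

\begin{definition}
For an integer $R\ge0$, let
\[
\sigma_{n,R}(x)=\frac1{2n\eps^2}\int_{|y-x|\le R\eps}(y-x)(y-x)^{\mathsf T}\,|K_n(x,y)|^2\,dy .
\]
The sequence $(X_n)$ has fluctuation matrix $\sigma$ if, for each $R$, $\sigma_{n,R}$ converges weakly in $L^1_{\rm loc}(U)$ to some $\sigma_R$, and $\sigma$ is the increasing limit of $\sigma_R$ as $R\to\infty$.
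\end{definition}

\begin{proposition}\label{prop:sigma}
Every sequence satisfying $\mathcal F(\rho)$ has a subsequence with a fluctuation matrix $\sigma$. This matrix is locally integrable and, along the subsequence,
\begin{equation}\label{eq:dirichlet}
\liminf_{n\to\infty}\frac{\Var X_n(f)}{n\eps^2}\ge\int_U\nabla f\cdot\sigma\nabla f\qquad\forall f\in C^1_c(U).
\end{equation}
If every $\rho_n$ is integrable, the same holds for all bounded $f\in C^1(U)$.
\end{proposition}

For example, $\Gin(n\rho)$ has fluctuation matrix $I/(4\pi)$ for every constant $\rho$. If the lattice translates of a bounded cell $D$ of unit volume tile $\R^d$, jittered sampling with cells $\eps D$ has for fluctuation matrix the covariance matrix of the uniform law on $D$.

\section{Most repulsive DPPs in the plane}\label{sec:plane}

In this section $d=2$. Our first main result is a lower bound that does not depend on $\rho$.

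\begin{theorem}\label{thm:lower}
If $(X_n)$ satisfies $\mathcal F(\rho)$ and has fluctuation matrix $\sigma$, then
\[
\sqrt{\det\sigma(x)}\ge\frac1{4\pi}\qquad\text{for almost every }x\in U .
\]
\end{theorem}

Combined with Proposition~\ref{prop:sigma} and the Cauchy--Schwarz inequality, this gives an uncertainty principle. For every sequence satisfying $\mathcal F(\rho)$ and all $f_1,f_2\in C^1_c(U)$,
\[
\liminf_{n\to\infty}\sqrt{\Var X_n(f_1)\,\Var X_n(f_2)}\ge\frac1{4\pi}\int_U\bigl|\det(\nabla f_1,\nabla f_2)\bigr| .
\]

Theorem~\ref{thm:lower} is sharp. For a positive definite matrix $\sigma$ with $\det\sigma=(4\pi)^{-2}$, let $\Gin(\rho,\sigma)$ be the image of $\Gin(\rho)$ under the area-preserving map $(4\pi\sigma)^{1/2}$. Its rescalings have fluctuation matrix $\sigma$. Our second main result is that, locally, these are the only cases of equality. We denote the joint intensities of $X_n$ by $\rho_n^{(k)}$, and those of $\Gin(\rho,\sigma)$ by $\rho^{(k)}_{\rho,\sigma}$.

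\begin{theorem}\label{thm:rigid}
Let $(X_n)$ satisfy $\mathcal F(\rho)$ and have fluctuation matrix $\sigma$. Put $U_0=\{x\in U:\det\sigma(x)=(4\pi)^{-2}\}$. For all $k\ge1$ and $w_1,\dots,w_k\in\R^2$,
\begin{equation}\label{eq:local}
n^{-k}\rho_n^{(k)}\Bigl(x+\frac{w_1}{\sqrt n},\dots,x+\frac{w_k}{\sqrt n}\Bigr)\longrightarrow\rho^{(k)}_{\rho(x),\sigma(x)}(w_1,\dots,w_k)
\end{equation}
locally in measure with respect to $x\in U_0$. Moreover, every subsequence has a further subsequence along which $\sqrt n\,(X_n-x)$ converges in law to $\Gin(\rho(x),\sigma(x))$ for almost every $x\in U_0$.
\end{theorem}

For random normal matrices and for Bergman ensembles on surfaces, the bulk variance tends to $\frac1{4\pi}\int|\nabla f|^2$ and the local limit is the Ginibre process \cite{AHM,Berman}. Both facts come from asymptotics of holomorphic kernels. The next corollary shows that the first fact implies the second, for every DPP.

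\begin{corollary}\label{cor:gff}
Assume that $\rho_n/n$ converges in $L^1_{\rm loc}(U)$ to a positive continuous function $\rho$, and that
\[
\limsup_{n\to\infty}\Var X_n(f)\le\frac1{4\pi}\int_U|\nabla f|^2\qquad\forall f\in C_c^\infty(U).
\]
Then each variance converges to the right-hand side, and \eqref{eq:local} holds on $U$ with $\sigma=I/(4\pi)$.
\end{corollary}

Applied to the rescalings of a single process, the two theorems solve the optimization problem of Definition~\ref{def:spread}.

\begin{corollary}\label{cor:spread}
Every DPP $X$ on $\R^2$ with a projection kernel and constant intensity $\rho>0$ satisfies $\Omega(X)\ge1/\pi$. If the law of $X$ is invariant under a full-rank lattice of translations, in particular if $X$ is stationary, then equality holds if and only if $X$ has the law of $\Gin(\rho)$.
\end{corollary}

Since the theorems are local, they also apply on surfaces. On the unit sphere $\mathbb S^2$, consider a pair potential $W(x\cdot y)$ with Legendre expansion
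\begin{equation}\label{eq:W}
W=\sum_{l\ge0}W_lP_l,\qquad W_l\ge0,\qquad W_1>0,\qquad W'(1)=\sum_{l\ge0}\frac{l(l+1)}2W_l<\infty .
\end{equation}
All Gaussian potentials $e^{-t|x-y|^2}$, $t>0$, are of this form. For a process $X$ with constant intensity $n/(4\pi)$, put
\[
\mathcal E_W(X)=\E\sum_{x,y\in X}W(x\cdot y)-W_0n^2 .
\]
Then $\mathcal E_W(X)/n^2$ is the mean squared worst-case error of the quadrature rule $X(f)/n$ in the Hilbert space with reproducing kernel $W$. The spherical ensemble \cite{AZ,HKPV} is a DPP whose kernel is a projection of rank $n$ with $|K(x,y)|^2=(n/4\pi)^2\bigl((1+x\cdot y)/2\bigr)^{n-1}$.

\begin{corollary}\label{cor:sphere}
Let $W$ satisfy \eqref{eq:W}, and let $X_n$ be arbitrary DPPs on $\mathbb S^2$ with constant intensity $n/(4\pi)$. Then
\[
\liminf_{n\to\infty}\mathcal E_W(X_n)\ge2W'(1).
\]
For the spherical ensemble, $\mathcal E_W\to2W'(1)$. Every sequence with $\mathcal E_W(X_n)\to2W'(1)$ satisfies \eqref{eq:local} in stereographic coordinates, with $\sigma=I/(4\pi)$.
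\end{corollary}

\section{Most repulsive DPPs in other dimensions}\label{sec:other}

Set $G_1=1/12$, $G_2=1/(4\pi)$ and, for $d\ge3$,
\[
G_d=\frac1{\pi(d+3)}\biggl[\frac{\Gamma((d+5)/2)}{\Gamma(5/2)}\Bigl(\frac3{d+3}\Bigr)^{3/2}\biggr]^{2/d}.
\]

\begin{theorem}\label{thm:alld}
In any dimension, if $(X_n)$ satisfies $\mathcal F(\rho)$ and has fluctuation matrix $\sigma$, then $(\det\sigma)^{1/d}\ge G_d\,\rho^{1-2/d}$ almost everywhere.
\end{theorem}

For $d=1$, jittered sampling attains this bound. In general, jittered sampling on the Voronoi cells of a lattice of unit covolume gives a value of $(\det\sigma)^{1/d}$ at most the normalized second moment of the lattice. There are lattices whose normalized second moments tend to $1/(2\pi e)$ as $d\to\infty$ \cite{ZF}, and $G_d\to1/(2\pi e)$ by Stirling's formula. Hence jittered sampling is optimal among all DPPs on the line, and asymptotically optimal in high dimension. In the plane it is never optimal, by Theorem~\ref{thm:rigid}.

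We have not determined the best constant for fixed $d\ge3$. For $d=3$ it lies between $G_3\approx0.0724$ and the value $0.0785\ldots$ of the body-centered cubic lattice \cite{CS}. Our results also leave open whether the Ginibre process minimizes, among all DPPs of the same intensity, Gaussian pair energies whose range is comparable to the distance between neighboring points.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:sigma}}

Since $\int|K_n(x,y)|^2dy\le\rho_n(x)$, we have $\tr\sigma_{n,R}\le R^2\rho_n/(2n)$. The right-hand side is locally uniformly integrable. The Dunford--Pettis theorem and a diagonal extraction give the weak limits $\sigma_R$, which are positive semidefinite and increase with $R$.

Let $Q\subset U$ be compact, and let $\chi\in C_c^\infty(U)$ equal $1$ on $Q$. The map $F(x)=(\chi(x),\chi(x)x)$ satisfies $|F(x)-F(y)|\ge c\min(|x-y|,1)$ for $x\in Q$, $y\in U$ and some $c>0$. This is clear if $\chi(y)<1/2$, and otherwise follows from $\chi(y)(y-x)=(\chi(y)y-x)+(1-\chi(y))x$. Applying \eqref{eq:var} to the components of $F$, we get
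\begin{equation}\label{eq:apriori}
\int_Q\int_U\min(|x-y|^2,1)\,|K_n(x,y)|^2\,dy\,dx+\int_Q\kappa_n\le C_Q\,n\eps^2 .
\end{equation}
Thus $\int_Q\tr\sigma_R\le C_Q$ for all $R$, and $\sigma$ is locally integrable.

To prove \eqref{eq:dirichlet}, keep in \eqref{eq:var} only the pairs with $x\in Q$ and $|x-y|\le R\eps$. On this set, $(f(y)-f(x))^2=(\nabla f(x)\cdot(y-x))^2+o(\eps^2)$ uniformly. The lower limit in \eqref{eq:dirichlet} is therefore at least $\int_Q\nabla f\cdot\sigma_R\nabla f$. It remains to let $R\to\infty$ and $Q\uparrow U$. \qed

\medskip
We record a consequence of \eqref{eq:apriori}. For every integer $R\ge0$ and every $L>0$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1{n\eps^2}\int_Q\int_{|y-x|>R\eps}\min(|x-y|,L\eps)^2\,|K_n(x,y)|^2\,dy\,dx\le2\int_Q\tr(\sigma-\sigma_R).
\end{equation}
Indeed, for $R'>R$, the pairs with $|x-y|\le R'\eps$ contribute at most $2\int_Q\tr(\sigma_{R'}-\sigma_R)$ in the limit. The other pairs contribute at most $C_Q(L/R')^2$, and we let $R'\to\infty$.

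\subsection{Proof of Theorems~\ref{thm:lower} and~\ref{thm:alld}}

The proof rests on three lemmas. The first two concern matrices, and the third produces matrices from a DPP. We write $a=a_+-a_-$ for the decomposition of a Hermitian operator, or of a real number, into its positive and negative parts.

\begin{lemma}\label{lem:planar}
Let $Z$ be an operator on a Hilbert space of finite dimension $N$. For $z\in\C$, put
\[
Z_z=Z-z,\qquad a=1-Z_z^*Z_z,\qquad b=1-Z_zZ_z^* .
\]
There is a continuous function $\mu\ge0$ on $\C$ with $\int\mu=\pi N$ such that, for every $z$ and every unit vector $u$,
\[
D:=\mu(z)-\ip u{(a+b)u}\ge0 .
\]
Moreover, let $P=uu^*$, and let $(p,q)$ be $(a_+,b_-)$ or $(b_+,a_-)$. Then for every vector $v$,
\begin{equation}\label{eq:stab}
\bigl|\bigl(Pq-p(1-P)\bigr)v\bigr|^2\le D\,\bigl(|v|^2+|Z_zv|^2+|Z_z^*v|^2\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:matrix}
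Let $A_1,\dots,A_d$ be Hermitian operators on a Hilbert space of finite dimension $N$. Let $S\subset\R^d$ be bounded and measurable, and let $(u_x)_{x\in S}$ be a measurable family of unit vectors. Then
\[
\int_S\sum_{j=1}^d|(A_j-x_j)u_x|^2\,dx\ge d\,G_d\,|S|\,\bigl(|S|/N\bigr)^{2/d}.
\]
\end{lemma}

For commuting matrices and $d=2$, Lemma~\ref{lem:matrix} is the classical bound for quantization by $N$ points, obtained by comparing cells with discs \cite{CS}. Its content is that noncommuting matrices do no better.

Call $x_0\in U$ \emph{regular} if it is a Lebesgue point of $\sigma$ and
\[
\omega(R):=\limsup_{Q\downarrow x_0}\frac1{|Q|}\int_Q\tr(\sigma-\sigma_R)\longrightarrow0\qquad\text{as }R\to\infty,
\]
where $Q$ runs through closed cubes centered at $x_0$. Almost every point is regular, by the Lebesgue differentiation theorem.

\begin{lemma}\label{lem:local}
Let $(X_n)$ satisfy $\mathcal F(\rho)$ and have fluctuation matrix $\sigma$. Let $x_0$ be regular, $\rho_0=\rho(x_0)$ and $0<\eta<1$. For every small enough cube $Q$ centered at $x_0$, and then for every large enough $n$, there are a Hilbert space of finite dimension $N$, Hermitian operators $A_1,\dots,A_d$ on it, a measurable set $S\subset Q$ and a measurable family of unit vectors $(u_x)_{x\in S}$ with the following properties.
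\begin{enumerate}
\item[(a)] $|S|\ge(1-\eta)|Q|$ and $N\le(1+\eta)n\rho_0|Q|$.
\item[(b)] $\rho_0\int_S\sum_j|(A_j-x_j)u_x|^2dx\le\eps^2(\tr\sigma(x_0)+\eta)|Q|$.
\item[(c)] $|\ip{u_x}{u_y}-K_n(x,y)/(n\rho_0)|\le\eta$ for all $x,y\in S$ with $|x-y|\le\eps/\eta$.
\item[(d)] There are measurable functions $\gamma_j$ with $|\gamma_j(x,y)|\le2n\rho_0|x-y|$ such that, for every integer $R\le1/\eta$,
\[
\rho_0\int_S\sum_j\biggl|(A_j-x_j)u_x-\int_{y\in S,\,|y-x|\le R\eps}\gamma_j(x,y)u_y\,dy\biggr|^2dx\le\eps^2\bigl(10\,\omega(R)+\eta\bigr)|Q| .
\]
\end{enumerate}
\end{lemma}

Properties (c) and (d), like \eqref{eq:stab}, are needed only for Theorem~\ref{thm:rigid}.

We now deduce the theorems. Inserting (a) and (b) into Lemma~\ref{lem:matrix} and letting $\eta\to0$ gives
\begin{equation}\label{eq:trace}
\tr\sigma(x_0)\ge d\,G_d\,\rho(x_0)^{1-2/d}
\end{equation}
at every regular point.

Let $M\in SL_d(\R)$. The processes $MX_n$ are DPPs satisfying $\mathcal F(\rho\circ M^{-1})$, and along a subsequence they have a fluctuation matrix $\sigma'$. If $R'\ge\max(\|M\|,\|M^{-1}\|)R$, then
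\[
M\sigma_R(x)M^{\mathsf T}\le\sigma'_{R'}(Mx),\qquad\sigma'_R(Mx)\le M\sigma_{R'}(x)M^{\mathsf T}
\]
almost everywhere. Hence we may take $\sigma'(Mx)=M\sigma(x)M^{\mathsf T}$. Since the preimage of a cube lies in a concentric cube of comparable volume, $Mx_0$ is regular for $(MX_n)$ whenever $x_0$ is regular for $(X_n)$. So \eqref{eq:trace} holds with $M\sigma(x_0)M^{\mathsf T}$ in place of $\sigma(x_0)$. The infimum of its trace over $M$ is $d(\det\sigma(x_0))^{1/d}$. This proves Theorem~\ref{thm:alld}, of which Theorem~\ref{thm:lower} is the case $d=2$.

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
We obtain $\mu$ as the Laplacian of a regularized logarithmic determinant, in the spirit of Girko's Hermitization \cite{Girko}. The comparison in Step~2 is a form of the argument of Nussbaum and Szko{\l}a \cite{NS} in quantum hypothesis testing.

\emph{Step 1.} Let $\varphi(t)=\log t$ for $t\ge1$ and $\varphi(t)=2t-t^2/2-3/2$ for $t\le1$. Then $\varphi$ is $C^2$, and $t\varphi'(t)=1-(1-t)_+^2$. Put
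\[
\Phi(z)=\tr\varphi(Z_z^*Z_z),\qquad\mu=\partial_z\partial_{\bar z}\Phi=\tfrac14\Delta\Phi .
\]
The function $\Phi$ is $C^2$ and equals $\log|\det(Z-z)|^2$ for large $|z|$. So $\mu$ has compact support, and $\int\mu=\pi N$ by Green's formula.

Fix $z$. Choose orthonormal bases $(v_j)$ and $(v_j')$ with $Z_zv_j=\sqrt{t_j}\,v_j'$, and put $s_j=1-t_j$. Then $av_j=s_jv_j$ and $bv_j'=s_jv_j'$. Write $h[t,t']$ for the divided difference of a function $h$, with $h[t,t]=h'(t)$. We have $\partial_{\bar z}\Phi=-\tr(\varphi'(Z_z^*Z_z)Z_z)$. Differentiating again, with the usual formula for the derivative of a matrix function,
\[
\mu(z)=\sum_j\varphi'(t_j)+\sum_{j,k}\varphi'[t_j,t_k]\,|\ip{v_j}{Z_zv_k}|^2
=\sum_{j,k}|\ip{v_j}{v_k'}|^2\bigl(\varphi'(t_j)+t_k\varphi'[t_j,t_k]\bigr).
\]
The last bracket is the divided difference of $t\varphi'(t)$ at $t_j,t_k$. It equals
\[
\frac{(s_j)_+^2-(s_k)_+^2}{s_j-s_k}=(s_j)_++(s_k)_+-\bigl((s_j)_+:(s_k)_-\bigr)-\bigl((s_k)_+:(s_j)_-\bigr),
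\]
where $(s:s')=ss'/(s+s')$ and $(0:0)=0$. The left-hand side shows that $\mu\ge0$.

\emph{Step 2.} For positive semidefinite $p,q$ and any operator $Y$, let
\[
\mathcal Q_{p,q}(Y)=\|p^{1/2}(1-Y)\|_{\rm HS}^2+\|Yq^{1/2}\|_{\rm HS}^2 .
\]
In terms of $Y_{jk}=\ip{v_j}{Yv_k'}$,
\[
\mathcal Q_{a_+,b_-}(Y)=\sum_{j,k}\Bigl((s_j)_+\,|\ip{v_j}{v_k'}-Y_{jk}|^2+(s_k)_-\,|Y_{jk}|^2\Bigr).
\]
Minimizing each term gives $\min\mathcal Q_{a_+,b_-}=\sum_{j,k}|\ip{v_j}{v_k'}|^2((s_j)_+:(s_k)_-)$, and similarly for $\mathcal Q_{b_+,a_-}$. By Step~1,
\[
\mu(z)=\tr a_++\tr b_+-\min\mathcal Q_{a_+,b_-}-\min\mathcal Q_{b_+,a_-}.
\]
Since $P$ is a projection, $\mathcal Q_{p,q}(P)=\tr p-\ip u{pu}+\ip u{qu}$. Therefore
\[
D=\bigl(\mathcal Q_{a_+,b_-}(P)-\min\mathcal Q_{a_+,b_-}\bigr)+\bigl(\mathcal Q_{b_+,a_-}(P)-\min\mathcal Q_{b_+,a_-}\bigr)\ge0 .
\]

\emph{Step 3.} Let $v\ne0$, put $y=(Pq-p(1-P))v$, and let $\nu$ be the factor multiplying $D$ in \eqref{eq:stab}. For real $t$, expanding the squares gives
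\[
\mathcal Q_{p,q}(P-t\,yv^*)=\mathcal Q_{p,q}(P)-2t|y|^2+t^2\bigl(\ip y{py}|v|^2+|y|^2\ip v{qv}\bigr).
\]
As $p\le1$ and $q\le Z_z^*Z_z+Z_zZ_z^*$, the last bracket is at most $\nu|y|^2$. The choice $t=1/\nu$ yields $D\ge|y|^2/\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $H_x=\sum_j(A_j-x_j)^2$ and $h(x)=\ip{u_x}{H_xu_x}$. We may assume $|S|>0$.

If $d=1$, then $h(x)$ is at least the squared distance from $x$ to the spectrum of $A_1$. Hence $\int_S(E-h)\le\frac43NE^{3/2}$ for all $E>0$, and we take $E=(|S|/2N)^2$.

If $d=2$, apply Lemma~\ref{lem:planar} with $Z=E^{-1/2}(A_1+iA_2)$ and $z=E^{-1/2}(x_1+ix_2)$. Then $a+b=2-2H_x/E$, so $\int_S(E-h)\le\pi NE^2/2$. We take $E=|S|/(\pi N)$.

If $d\ge3$, we use the theorem of Laptev and Weidl \cite{LW}. For $\gamma\ge3/2$ and a bounded, compactly supported function $V$ on $\R$ with values in the positive semidefinite matrices, it states that
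\[
\tr\Bigl(V+\frac{d^2}{dy^2}\Bigr)_+^\gamma\le\frac{c_\gamma}{2\pi}\int_\R\tr V(y)^{\gamma+1/2}\,dy,\qquad c_\gamma=\int_\R(1-t^2)_+^\gamma\,dt .
\]
We claim that, for Hermitian matrices $A$ and $Y$,
\begin{equation}\label{eq:LW}
\int_\R\tr\bigl(Y-(A-t)^2\bigr)_+^\gamma\,dt\le c_\gamma\tr Y_+^{\gamma+1/2}.
\end{equation}
By monotonicity we may assume $Y\ge0$. For $V(y)=\ind_{[0,L]}(y)e^{-iAy}Ye^{iAy}$, the operator $V+d^2/dy^2$ is unitarily equivalent to $\mathcal L=\ind_{[0,L]}Y-(-i\,d/dy-A)^2$. Let $0\le\chi\le1$ be smooth and supported in $[0,L]$. Let $e_k(t)$ be an orthonormal eigenbasis of $Y-(A-t)^2$, with eigenvalues $\lambda_k(t)$. The functions $\phi_{t,k}(y)=\chi(y)e^{ity}e_k(t)$ satisfy
\[
\frac1{2\pi}\sum_k\int\phi_{t,k}\phi_{t,k}^*\,dt=\chi^2\le1,\qquad
\ip{\phi_{t,k}}{\mathcal L\phi_{t,k}}=\|\chi\|_2^2\,\lambda_k(t)-\|\chi'\|_2^2 .
\]
By Jensen's inequality,
\[
\tr\mathcal L_+^\gamma\ge\frac{\|\chi\|_2^2}{2\pi}\sum_k\int\bigl(\lambda_k(t)-\|\chi'\|_2^2/\|\chi\|_2^2\bigr)_+^\gamma\,dt .
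\]
Letting $L\to\infty$, with $\|\chi\|_2^2\sim L$ and $\|\chi'\|_2$ bounded, proves \eqref{eq:LW}.

Apply \eqref{eq:LW} successively in $x_1,\dots,x_d$, with $\gamma=3/2,2,5/2,\dots$. If $\bar h$ is the mean of $h$ on $S$, Jensen's inequality gives
\[
|S|\,(E-\bar h)_+^{3/2}\le\int_{\R^d}\tr(E-H_x)_+^{3/2}dx\le N\pi^{d/2}\frac{\Gamma(5/2)}{\Gamma((d+5)/2)}E^{(d+3)/2}.
\]
Small values of $E$ show that $\bar h>0$. The choice $E=(1+3/d)\bar h$ gives $\bar h\ge dG_d(|S|/N)^{2/d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We drop the index $n$ from $K$, $\kappa$, $T$ and $\psi$. Let $\theta>0$ be small compared with $\eta$. The constants in $O(\cdot)$ depend only on $d$, $\rho_0$ and $\sigma(x_0)$. Take $Q$ so small that $|\rho/\rho_0-1|\le\theta/2$ on $Q$ and
\[
\int_Q\tr\sigma<(\tr\sigma(x_0)+\theta)|Q|,\qquad\int_Q\tr(\sigma-\sigma_R)<(\omega(R)+\theta)|Q|\quad\text{for }R\le1/\eta .
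\]
Then choose an integer $J\ge1/\eta$ with $2\int_Q\tr(\sigma-\sigma_J)<\theta^5|Q|$, and put $\ell=J\eps/\theta$. All statements below hold for $n$ large enough.

\emph{Step 1: folded coordinates.} Let $F_j(x)=\ind_Q(x)\dist(x_j,2\ell\mathbb Z)$, $F=(F_1,\dots,F_d)$ and $T_j=T(F_j)$. Then $\|T_j\|\le\ell$, and $|F(x)-F(y)|\le\min(|x-y|,\sqrt d\,\ell)$ for $x,y\in Q$. Moreover,
\begin{equation}\label{eq:boundary}
\int_Q\int_{U\setminus Q}|K(x,y)|^2\,dy\,dx+\int_Q\kappa=o(n).
\end{equation}
To see this, bound the inner integral by $\rho_n(x)$ when $x$ is within a fixed small distance of $\partial Q$, and use \eqref{eq:apriori} for the rest. By \eqref{eq:var}, \eqref{eq:boundary} and \eqref{eq:tail} with $R=0$,
\[
\sum_j\Var X_n(F_j)\le n\eps^2(\tr\sigma(x_0)+\theta)|Q| .
\]
Since $K\le1$,
\[
\int_U|(T_j-F_j(x))\psi_x|^2dx=\tr(T_j^2K)-2\tr T_j^2+\tr T(F_j^2)\le\Var X_n(F_j).
\]
Hence
\begin{equation}\label{eq:energy}
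\sum_j\int_U|(T_j-F_j(x))\psi_x|^2dx\le n\eps^2(\tr\sigma(x_0)+\theta)|Q| .
\end{equation}

\emph{Step 2: reduction to finite dimension.} Let $Q_i$ be the cubes of the grid $\ell\mathbb Z^d$ that are contained in $Q$. Let $Q_i^-$ be the set of points of $Q_i$ at distance more than $J\eps=\theta\ell$ from its boundary. Let $\Pi_i$ be the spectral projection of $T(\ind_{Q_i})$ for the interval $(1-\theta,1]$. Our Hilbert space is the external direct sum of the ranges of the $\Pi_i$. Its dimension satisfies
\[
N\le(1-\theta)^{-1}\int_Q\rho_n\le(1+O(\theta))\,n\rho_0|Q| .
\]
As $1-\Pi_i\le\theta^{-1}(1-T(\ind_{Q_i}))$, for $x\in Q_i^-$ we have
\[
|(1-\Pi_i)\psi_x|^2\le\frac1\theta\Bigl(\kappa(x)+\int_{|y-x|>J\eps}|K(x,y)|^2dy\Bigr).
\]
By \eqref{eq:boundary}, \eqref{eq:tail} with $R=L=J$, and the choice of $J$,
\begin{equation}\label{eq:leak}
\ell^2\sum_i\int_{Q_i^-}|(1-\Pi_i)\psi_x|^2dx\le\theta^2n\eps^2|Q| .
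\end{equation}

Let $S$ consist of the points $x$ that belong to some $Q_i^-$ and satisfy
\[
|\rho_n(x)-n\rho_0|\le\theta n\rho_0,\qquad|(1-\Pi_i)\psi_x|^2\le\theta n\rho_0 .
\]
From $\mathcal F(\rho)$, \eqref{eq:leak} and $\ell\ge\eps$, we get $|Q\setminus S|=O(\theta)|Q|$. This proves (a), and also gives $\int_{Q\setminus S}\rho_n=\int_Q\rho_n-\int_S\rho_n=O(\theta)n|Q|$.

For $x\in S\cap Q_i$, put $u_x=\Pi_i\psi_x/|\Pi_i\psi_x|$, and note that
\begin{equation}\label{eq:norm}
(1-2\theta)n\rho_0\le|\Pi_i\psi_x|^2\le(1+\theta)n\rho_0 .
\end{equation}
Two points $x,y\in S$ with $|x-y|\le\eps/\eta$ lie in the same $Q_i$, and $|\ip{\Pi_i\psi_x}{\Pi_i\psi_y}-K(x,y)|\le\theta n\rho_0$. This proves (c).

\emph{Step 3: the matrices.} On $Q_i$ we have $F_j(x)=\pm(x_j-c_{ij})$, for a constant $c_{ij}$ and a sign depending on $i$ and $j$. With the same signs, define $A_j=\bigoplus_i(c_{ij}\pm\Pi_iT_j\Pi_i)$. For $x\in Q_i$,
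\begin{equation}\label{eq:A}
(A_j-x_j)\Pi_i\psi_x=\pm\Pi_i\bigl[(T_j-F_j(x))\psi_x-T_j(1-\Pi_i)\psi_x\bigr].
\end{equation}
Property (b) follows from \eqref{eq:energy}--\eqref{eq:A} and the triangle inequality in $L^2$.

For (d), substitute into \eqref{eq:A} the identity
\[
(T_j-F_j(x))\psi_x=\int_U\bigl(F_j(y)-F_j(x)\bigr)K(y,x)\psi_y\,dy-F_j(x)(1-K)\psi_x .
\]
After division by $|\Pi_i\psi_x|$, the part of the integral with $y\in S$ and $|y-x|\le R\eps$ gives the integral in (d), with
\[
\gamma_j(x,y)=(y_j-x_j)K(y,x)\,|\Pi_i\psi_y|/|\Pi_i\psi_x|\qquad(x,y\in S\cap Q_i).
\]
We set $\gamma_j=0$ for other pairs. The bound on $\gamma_j$ follows from \eqref{eq:norm} and $|K(y,x)|\le(1+\theta)n\rho_0$.

Three terms remain in the bracket of \eqref{eq:A}. We bound their squared norms, summed over $j$ and integrated over $x\in S$. Since $|\int f(y)\psi_ydy|=|K^{1/2}f|\le\|f\|_2$, the rest of the integral contributes at most
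\[
\int_Q\int_{|y-x|>R\eps}|F(x)-F(y)|^2|K(x,y)|^2dy\,dx+R^2\eps^2\int_{Q\setminus S}\rho_n\le n\eps^2\bigl(2\omega(R)+O(\theta/\eta^2)\bigr)|Q|,
\]
by \eqref{eq:tail} and \eqref{eq:boundary}. Since $|(1-K)\psi_x|^2\le\kappa(x)$, the term $F_j(x)(1-K)\psi_x$ contributes $o(n\eps^2)$. By \eqref{eq:leak}, the term $T_j(1-\Pi_i)\psi_x$ contributes at most $d\theta^2n\eps^2|Q|$. The squared norm of their sum is at most three times the sum of their squared norms. With \eqref{eq:norm}, this gives (d) for $\theta$ small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

We first describe the cases of asymptotic equality in Lemma~\ref{lem:planar}. Suppose that for each $m\ge1$ we are given a square $Q\subset\C$, a measurable set $S\subset Q$, an operator $Z$ on a Hilbert space of finite dimension $N$, and a measurable family of unit vectors $(u_z)_{z\in S}$. We omit the index $m$ and set $u_z=0$ outside $S$. Let $\xi$ be uniformly distributed on $Q$. Limits of random quantities as $m\to\infty$, including the symbol $o(1)$, are understood in probability.

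Call a random vector $r=r(\xi)$ \emph{negligible} if $|r|$ is bounded in probability and $\ip{u_{\xi+w}}r\to0$ for every fixed $w\in\C$.

\begin{lemma}\label{lem:rigid}
Assume that $|Q|\to\infty$ and that the following hold as $m\to\infty$.
\begin{enumerate}
\item[(i)] $|S|/|Q|\to1$, $\ \limsup\pi N/|Q|\le1$ and $\limsup\E(|Z_\xi u_\xi|^2+|Z_\xi^*u_\xi|^2)\le1$.
\item[(ii)] $\limsup\E\int_{|w|\le R}|\ip{u_\xi}{u_{\xi+w}}|^2dw\le\pi$ for every $R$.
\item[(iii)] If $r$ is negligible, then $\ip{Z_\xi u_\xi}r\to0$ and $\ip{Z_\xi^*u_\xi}r\to0$.
\end{enumerate}
Then, for all $w_1,\dots,w_k\in\C$,
\[
\det\bigl[\ip{u_{\xi+w_i}}{u_{\xi+w_j}}\bigr]_{i,j\le k}\longrightarrow\det\bigl[e^{\bar w_iw_j-|w_i|^2/2-|w_j|^2/2}\bigr]_{i,j\le k}.
\]
\end{lemma}

\begin{proof}
We show that a limiting family of vectors is either holomorphic, or antiholomorphic, or organized in disjoint unit discs. The last case is excluded because equal discs do not tile the plane.

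For fixed $w$, the total variation distance between the laws of $\xi$ and $\xi+w$ tends to $0$. So every convergence in probability remains valid when $\xi$ is replaced by $\xi+w$. A \emph{local vector} is a finite sum $v=\sum_i\lambda_iu_{\xi+w_i}$ with fixed $\lambda_i$ and $w_i$. Since $Z_\xi=Z_{\xi+w}+w$, assumption (i) shows that $v$, $Z_\xi v$ and $Z_\xi^*v$ are bounded in probability. In the same way, (iii) gives
\begin{equation}\label{eq:negl}
\ip{Z_\xi v}r\to0,\qquad\ip{Z_\xi^*v}r\to0\qquad\text{for $v$ local and $r$ negligible.}
\end{equation}

\emph{Step 1: approximate identities.} Use the notation of Lemma~\ref{lem:planar} with $z=\xi$ and $u=u_\xi$. By (i),
\[
\E(D\,\ind_{\xi\in S})\le\frac{\pi N}{|Q|}-2\frac{|S|}{|Q|}+\E\bigl(|Z_\xi u|^2+|Z_\xi^*u|^2\bigr)
\]
has upper limit at most $0$, so $D\to0$. Taking $v=u$ in \eqref{eq:stab} gives $\ip u{qu}\to0$ for $q=a_-$ and $q=b_-$. For a local vector $v$, we deduce $|Pqv|^2\le\ip u{qu}\ip v{qv}\to0$. Then \eqref{eq:stab} gives
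\[
a_+(1-P)v\to0,\qquad b_+(1-P)v\to0 .
\]

Put $\alpha=\ip u{a_+u}$ and $\beta=\ip u{b_+u}$. These numbers lie in $[0,1]$, and
\begin{equation}\label{eq:ab}
\alpha=1-|Z_\xi u|^2+o(1),\qquad\beta=1-|Z_\xi^*u|^2+o(1),\qquad\liminf\E(\alpha+\beta)\ge1 ,
\end{equation}
where the last inequality follows from $\alpha+\beta\ge\ip u{(a+b)u}$ and (i). From $a_+-\alpha P=a_+(1-P)+(1-P)a_+P$ and its analogue for $b_+$, we see that
\begin{equation}\label{eq:negl2}
(a_+-\alpha P)v\ \text{ and }\ (b_+-\beta P)v\ \text{ are negligible for every local }v .
\end{equation}
Since $a\le a_+$ and $b\le b_+$, it follows that
\begin{equation}\label{eq:gap}
|v|^2-|Z_\xi v|^2\le\alpha|\ip uv|^2+o(1),\qquad|v|^2-|Z_\xi^*v|^2\le\beta|\ip uv|^2+o(1).
\end{equation}

Next, let $\zeta=\ip u{Z_\xi u}$. We use the relation $Z_\xi a_+=b_+Z_\xi$, together with \eqref{eq:negl} and \eqref{eq:negl2}. For every local $v$,
\[
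\alpha\ip v{Z_\xi u}=\ip{Z_\xi^*v}{a_+u}+o(1)=\ip{b_+v}{Z_\xi u}+o(1)=\beta\zeta\ip vu+o(1).
\]
So $r=\alpha Z_\xi u-\beta\zeta u$ is negligible. By (iii), $|r|^2=\alpha\ip{Z_\xi u}r-\beta\bar\zeta\ip ur\to0$. The same argument applies to $Z^*$, and therefore
\begin{equation}\label{eq:eigen}
\alpha Z_\xi u-\beta\zeta u\to0,\qquad\beta Z_\xi^*u-\alpha\bar\zeta u\to0 .
\end{equation}

\emph{Step 2: passage to the limit.} The inner products among the vectors $u_{\xi+w}$, $Z_\xi u_{\xi+w}$ and $Z_\xi^*u_{\xi+w}$, for $w\in\mathbb Q^2$, form a tight countable family of random variables. It suffices to prove the lemma along a subsequence on which this family converges in law. Almost surely, the limit is the family of inner products of some vectors $e_w$, $e_w^+$, $e_w^-$ in a Hilbert space. They satisfy $|e_w|=1$ and
\begin{equation}\label{eq:adj}
\ip{e_{w'}}{e_w^+}=\ip{e_{w'}^-}{e_w}.
\end{equation}
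Put $\alpha_w=1-|e_w^+-we_w|^2$ and $\beta_w=1-|e_w^--\bar we_w|^2$. By \eqref{eq:ab} at $\xi+w$, these numbers lie in $[0,1]$ and $\E(\alpha_w+\beta_w)\ge1$. By \eqref{eq:gap} at $\xi+w$, almost surely, every finite sum $v=\sum\lambda_ie_{w_i}$ satisfies
\begin{equation}\label{eq:gaplim}
\begin{aligned}
|v|^2-\Bigl|\sum\lambda_i(e_{w_i}^+-we_{w_i})\Bigr|^2&\le\alpha_w|\ip{e_w}v|^2,\\
|v|^2-\Bigl|\sum\lambda_i(e_{w_i}^--\bar we_{w_i})\Bigr|^2&\le\beta_w|\ip{e_w}v|^2 .
\end{aligned}
\end{equation}
By \eqref{eq:eigen}, if $\alpha_w>0$ then $e_w^+-we_w$ is a multiple of $e_w$, and it vanishes if moreover $\beta_w=0$. The analogous statement holds for $e_w^-$. Hence each $w\in\mathbb Q^2$ is of one of four types:
\begin{itemize}
\item \emph{positive}: $\alpha_w=1$, $\beta_w=0$ and $e_w^+=we_w$;
\item \emph{negative}: $\alpha_w=0$, $\beta_w=1$ and $e_w^-=\bar we_w$;
\item \emph{normal}, with center $c$: $e_w^+=ce_w$, $e_w^-=\bar ce_w$ and $\alpha_w=\beta_w=1-|w-c|^2>0$;
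\item \emph{null}: $\alpha_w=\beta_w=0$.
\end{itemize}

\emph{Step 3: exclusion of the last two types.} Let $w$ be normal with center $c$, and let $w'\in\mathbb Q^2$ satisfy $|w'-c|<1$. Apply \eqref{eq:gaplim} at $w'$ with $v=e_w$. We find that $\alpha_{w'}$, $\beta_{w'}$ and $\ip{e_{w'}}{e_w}$ are nonzero. So $w'$ is normal, and by \eqref{eq:adj} its center is $c$. In particular, the open unit discs around distinct centers are disjoint.

Now let $w$ be positive and $|w'-w|<1$. The first inequality in \eqref{eq:gaplim}, at $w'$ with $v=e_w$, shows that $\alpha_{w'}$ and $\ip{e_{w'}}{e_w}$ are nonzero. If $w'$ were normal, \eqref{eq:adj} would force its center to be $w$, and $w$ would be normal by the previous paragraph. Thus $w'$ is positive. By iteration, all points are positive as soon as one is. The same holds for negative points.

Let $\mathcal C$ be the event that all points are normal or null. Outside $\mathcal C$, we have $\alpha_w+\beta_w=1$ for all $w$. On $\mathcal C$,
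\[
\alpha_w+\beta_w=2\sum_c(1-|w-c|^2)_+ ,
\]
where $c$ runs through the centers of a packing of unit discs. This function is $4$-Lipschitz, has mean $1$ on each disc, and vanishes elsewhere. Disjoint equal discs contained in a square cover at most a fraction $\pi/\sqrt{12}<0.91$ of it \cite{FejesToth}. So there is a finite subset of $\mathbb Q^2$, namely a fine grid in a large square, on which the average of this function is at most $0.95$ for every packing. Averaging $\E(\alpha_w+\beta_w)\ge1$ over this set gives $\mathbb P(\mathcal C)=0$.

\emph{Step 4: holomorphy.} Suppose that all points are positive. The negative case reduces to this one by the change $w\mapsto\bar w$, which does not affect the conclusion of the lemma. Now \eqref{eq:gaplim} reads
\begin{equation}\label{eq:hol}
\Bigl|(1-e_we_w^*)\sum\lambda_ie_{w_i}\Bigr|\le\Bigl|\sum\lambda_i(w_i-w)e_{w_i}\Bigr| .
\end{equation}
With a single term, this gives
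\begin{equation}\label{eq:lip}
1-|\ip{e_w}{e_z}|^2\le|w-z|^2 .
\end{equation}
Hence $w\mapsto e_we_w^*$ is Lipschitz and extends to $\C$. This defines $e_w$ up to a phase for all $w\in\C$, and \eqref{eq:hol} and \eqref{eq:lip} persist.

The next argument is the standard construction of holomorphic eigenvectors; compare \cite{CD}. Fix $w$. By \eqref{eq:hol}, there is a linear contraction $\Lambda$ such that $(z-w)\Lambda e_z=(1-e_we_w^*)e_z$ for all $z$. Thus, for $|z-w|<1$, the vector $e_z$ is proportional to the nonvanishing holomorphic function $f(z)=(1-(z-w)\Lambda)^{-1}e_w$. By \eqref{eq:lip},
\[
\partial_z\partial_{\bar z}\log|f|^2=\frac{|f|^2|f'|^2-|\ip f{f'}|^2}{|f|^4}=\lim_{z'\to z}\frac{1-|\ip{e_z}{e_{z'}}|^2}{|z-z'|^2}\le1 .
\]
The function $\Psi(z)=\log|\ip{e_0}{e_z}|^2+|z|^2$ is locally equal to $\log|\ip{e_0}{f}|^2+|z|^2-\log|f|^2$. It is therefore subharmonic on $\C$. As $\Psi(0)=0$ and $\Psi(z)\le|z|^2$, Jensen's inequality and the sub-mean value property give
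\begin{equation}\label{eq:jensen}
\frac1\pi\int_\C|\ip{e_0}{e_z}|^2dz=\frac1\pi\int_\C e^{\Psi(z)}e^{-|z|^2}dz\ge\exp\Bigl(\frac1\pi\int_\C\Psi(z)e^{-|z|^2}dz\Bigr)\ge1 .
\end{equation}
Equality throughout forces $\Psi=0$.

\emph{Step 5: identification of the limit.} By Step~3, $\min(|Z_\xi u_\xi|,|Z_\xi^*u_\xi|)\to0$. Let $z\in\C$ and $w\in\mathbb Q^2$. Applying \eqref{eq:gap} at $\xi+z$ with $v=u_{\xi+w}$, we obtain
\[
1-|\ip{u_{\xi+z}}{u_{\xi+w}}|^2\le|z-w|^2+o(1).
\]
The Gram determinant of a family of unit vectors is a Lipschitz function of the associated rank-one projections. Approximating by rational points, we see that $\det[\ip{u_{\xi+w_i}}{u_{\xi+w_j}}]$ converges in law to $\det[\ip{e_{w_i}}{e_{w_j}}]$ for arbitrary $w_1,\dots,w_k\in\C$.

The case $k=2$, assumption (ii) and Fatou's lemma give $\E\int|\ip{e_0}{e_z}|^2dz\le\pi$. So equality holds in \eqref{eq:jensen} almost surely, and $|\ip{e_0}{e_z}|^2=e^{-|z|^2}$. In the positive case, $f(z)=e_z/\ip{e_0}{e_z}$ is then entire, with $|f(z)|^2=e^{|z|^2}$. As in Calabi's rigidity theorem \cite{Calabi}, the function $\ip{f(w)}{f(z)}$ is holomorphic in $(\bar w,z)$ and hence determined by its values on the diagonal. It therefore equals $e^{\bar wz}$. The limiting determinant is thus the constant in the statement, and convergence in law to a constant is convergence in probability.
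\end{proof}

We now prove \eqref{eq:local}. Fix $w_1,\dots,w_k$ and a compact set $U'\subset U$. For $x\in U_0\cap U'$, let $\delta_n(x)$ be the minimum of $1$ and the absolute difference between the two sides of \eqref{eq:local}. Set $\delta_n=0$ elsewhere. Suppose that $\int\delta_n$ does not tend to $0$. Along a subsequence, $\delta_n$ then converges weakly in $L^2$ to a nonzero function $\delta\ge0$.

Choose a regular point $x_0\in U_0$ that is a Lebesgue point of $\delta$ with $\delta(x_0)>0$. Apply the linear map $M=(4\pi\sigma(x_0))^{-1/2}$ and pass to a further subsequence, as after \eqref{eq:trace}. We may then assume that $\sigma(x_0)=I/(4\pi)$.

For each $m\ge2$, apply Lemma~\ref{lem:local} with $\eta=1/m$. Choose first a square $Q_m$ of diameter less than $1/m$ on which the mean of $\delta$ exceeds $\delta(x_0)/2$. Then choose $n=n_m$ so large that $n|Q_m|\ge m$ and
\begin{equation}\label{eq:contra}
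\frac1{|Q_m|}\int_{Q_m}\delta_n>\frac{\delta(x_0)}2 .
\end{equation}
Rescale by setting $z=\sqrt{\pi n\rho_0}\,(x_1+ix_2)$ and $Z=\sqrt{\pi n\rho_0}\,(A_1+iA_2)$. We check the assumptions of Lemma~\ref{lem:rigid}.

Assumption (i) follows from (a) and (b), because $|Z_zu|^2+|Z_z^*u|^2=2\pi n\rho_0\sum_j|(A_j-x_j)u|^2$ and $\tr\sigma(x_0)=1/(2\pi)$. Assumption (ii) follows from (c), because $\int|K_n(x,y)|^2dy\le\rho_n(x)\le(1+\eta)n\rho_0$ on $S$.

For (iii), fix $R$. By (d), each of the vectors $Z_\xi u_\xi$ and $Z_\xi^*u_\xi$ is of the form
\[
\int_{|w|\le R\sqrt{\pi\rho_0}}\gamma(\xi,w)\,u_{\xi+w}\,dw+y ,
\]
where $\gamma$ is bounded uniformly in $m$ and $\limsup\E|y|^2\le20\pi\,\omega(R)$. If $r$ is negligible, its inner product with the integral tends to $0$, by dominated convergence on the events where $|r|$ is bounded by a constant. Since $\omega(R)\to0$, this proves (iii).

Let $x$ be uniformly distributed on $Q_m$. By Lemma~\ref{lem:rigid} at the points $\sqrt{\pi\rho_0}\,w_i$ and by (c), the left-hand side of \eqref{eq:local} converges in probability to the joint intensity of $\Gin(\rho_0)$ at $(w_1,\dots,w_k)$. On the event $x\in U_0$, the right-hand side has the same limit, because $\rho$ is continuous and $x_0$ is a Lebesgue point of $\sigma$. Thus $\delta_n(x)\to0$ in probability. This contradicts \eqref{eq:contra} and proves \eqref{eq:local}.

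Finally, by Fubini's theorem, \eqref{eq:local} holds locally in measure jointly in $(x,w_1,\dots,w_k)$. Also, $\rho_n(x+w/\sqrt n)/n\to\rho(x)$ in $L^1_{\rm loc}$ with respect to $(x,w)$. So every subsequence has a further subsequence along which, for almost every $x\in U_0$, all joint intensities of $\sqrt n(X_n-x)$ converge almost everywhere and the first one converges in $L^1_{\rm loc}$. By Hadamard's inequality, each joint intensity is at most the corresponding product of first intensities. Hence they all converge in $L^1_{\rm loc}$, and their integrals over the $k$th power of a compact set are bounded by $C^k$. The series expansions of the Laplace functionals therefore converge, which gives the convergence in law. \qed

\subsection{Proof of Corollary~\ref{cor:gff}}

The sequence satisfies $\mathcal F(\rho)$. Let $\sigma$ be the fluctuation matrix of a subsequence. By \eqref{eq:dirichlet}, $\int\nabla f\cdot\sigma\nabla f\le\frac1{4\pi}\int|\nabla f|^2$ for all $f\in C_c^\infty(U)$. Add these inequalities for $f=\chi\cos(t\,e\cdot x)$ and $f=\chi\sin(t\,e\cdot x)$, where $\chi\in C_c^\infty(U)$ and $e$ is a unit vector. Dividing by $t^2$ and letting $t\to\infty$ gives $\int\chi^2\,e\cdot\sigma e\le\frac1{4\pi}\int\chi^2$. Hence $\sigma\le I/(4\pi)$ almost everywhere, and Theorem~\ref{thm:lower} forces $\sigma=I/(4\pi)$. Both conclusions now follow along the subsequence from \eqref{eq:dirichlet} and Theorem~\ref{thm:rigid}. By Proposition~\ref{prop:sigma}, every subsequence contains one of this kind, so they hold for the whole sequence. \qed

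\subsection{Proof of Corollary~\ref{cor:spread}}

Assume that $\Omega(X)<\infty$, and let $r\to\infty$ along a sequence realizing the lower limit in Definition~\ref{def:spread}. Let $n=r^2$, let $U$ be the open unit disc, and put $X_n=(r^{-1}X)\cap U$. Its kernel is $nK(rx,ry)$, and $\rho_n/n=\rho$. Since $K$ is a projection, \eqref{eq:var} for $X$ gives
\[
\Var X_n(f)\le\frac{\|\nabla f\|_\infty^2}{r^2}\int_{|x|<r}\int_{\R^2}|x-y|^2|K(x,y)|^2dy\,dx\qquad\forall f\in C_c^\infty(U).
\]
So $\mathcal F(\rho)$ holds. Pass to a subsequence with fluctuation matrix $\sigma$. A change of variables in the definition of $\sigma_{n,R}$ gives $\int_U\tr\sigma\le\frac\pi2\Omega(X)$. On the other hand, $\tr\sigma\ge2\sqrt{\det\sigma}\ge1/(2\pi)$ by Theorem~\ref{thm:lower}. Hence $\Omega(X)\ge1/\pi$. The process $\Gin(\rho)$ attains this value, since it has $1-g(x,y)=e^{-\pi\rho|x-y|^2}$.

If $\Omega(X)=1/\pi$, then $\sigma=I/(4\pi)$ almost everywhere. By Theorem~\ref{thm:rigid}, for all $w_1,\dots,w_k$, the mean over $|x|<r/2$ of
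\[
\min\Bigl(1,\bigl|\rho^{(k)}(x+w_1,\dots,x+w_k)-\rho^{(k)}_{\rho,I/(4\pi)}(w_1,\dots,w_k)\bigr|\Bigr)
\]
tends to $0$. If the law of $X$ is invariant under a full-rank lattice, this function is periodic in $x$ for almost every $(w_1,\dots,w_k)$, so it vanishes almost everywhere. Thus $X$ has the joint intensities of $\Gin(\rho)$, and hence its law. \qed

\subsection{Proof of Corollary~\ref{cor:sphere}}

Let $(Y_{lj})$ be a real orthonormal basis of spherical harmonics. Since the intensity is constant, the addition formula gives
\begin{equation}\label{eq:harm}
\mathcal E_W(X_n)=\sum_{l\ge0}\frac{4\pi W_l}{2l+1}\sum_j\Var X_n(Y_{lj}).
\end{equation}
Pass to a subsequence realizing the lower limit, which we may assume finite. As $W_1>0$, the linear statistics of the three coordinate functions have bounded variances. By \eqref{eq:var}, the sum of these variances is $\frac12\iint|x-y|^2|K_n|^2+\int\kappa_n$. So every Lipschitz function has bounded variance. In stereographic coordinates, with area element $\tau(x)\,dx$, the sequence therefore satisfies $\mathcal F(\tau/4\pi)$ on $\R^2$. Pass to a further subsequence with fluctuation matrix $\sigma$.

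By rotation invariance and conformality of the chart,
\[
\sum_j\nabla Y_{lj}\nabla Y_{lj}^{\mathsf T}=\frac{l(l+1)(2l+1)}{8\pi}\,\tau\,I .
\]
Now \eqref{eq:harm}, \eqref{eq:dirichlet}, Fatou's lemma and Theorem~\ref{thm:lower} give
\[
\liminf_{n\to\infty}\mathcal E_W(X_n)\ge W'(1)\int_{\R^2}\tau\tr\sigma\ge W'(1)\,\frac{4\pi}{2\pi}=2W'(1).
\]
If $\mathcal E_W(X_n)\to2W'(1)$, then every subsequential fluctuation matrix has trace $1/(2\pi)$ almost everywhere. It thus equals $I/(4\pi)$, and Theorem~\ref{thm:rigid} applies.

Finally, $|P_l'|\le P_l'(1)$ on $[-1,1]$, so $W(1)-W(t)\le W'(1)(1-t)$. For the spherical ensemble, this gives
\[
\mathcal E_W=\iint\bigl(W(1)-W(x\cdot y)\bigr)|K(x,y)|^2\,dx\,dy\le2W'(1)\,n^2\int_0^1(1-s)s^{n-1}ds=2W'(1)\,\frac n{n+1}.
\]
Together with the lower bound, this shows that $\mathcal E_W\to2W'(1)$. \qed

\end{document}
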